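# A short proof of the Kac–Rice formula for transverse intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stecconi's generalized Kac–Rice formula, which computes the expected number of points that a random $\mathcal C^1$ map sends into a submanifold. We keep the original hypotheses and allow arbitrary Borel weights. The two sides of the formula are measures on the space of pairs (map, point), so it is enough to compare them locally on that space. Locally, each map has at most one intersection point, and the formula follows from one change of variables and bounded convergence.

## 1. Introduction

### 1.1. Overview

Let $X\colon M\to\mathbb R^m$ be a random $\mathcal C^1$ map on an open set $M\subset\mathbb R^m$, and let $\rho_{X(p)}$ be the density of $X(p)$. Under suitable hypotheses, the formula named after Kac [6] and Rice [8] states that
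$$
\mathbb E\,\#X^{-1}(0)=\int_M\mathbb E\big\{|\det d_pX|\ \big|\ X(p)=0\big\}\,\rho_{X(p)}(0)\,dp .
$$
In the thesis *Random Differential Topology* [10, Chapter 3], and in [11], Stecconi replaces $\mathbb R^m$ by a manifold $N$ and the origin by a submanifold $W$ of codimension $m$. He also allows $X(p)$ to be confined to a submanifold $S_p$ that moves with $p$. The thesis collects several works, and this result, its "main Theorem" [10, §§3.2 and 3.8], is the one we reprove (Theorem 2).

The natural starting point is Kac's integral
$$
\int_M\delta_\varepsilon(X(p))\,|\det d_pX|\,dp,
$$
where $\delta_\varepsilon$ approximates the Dirac mass. The difficulty is to exchange the expectation with the limit $\varepsilon\to0$, because no integrable bound on the number of solutions is given.

We insert a weight $\alpha(X,p)$ that depends on both the map and the point. The formula then says that two measures on $\mathcal C^1(M,N)\times M$ are equal, and this is a local statement. Near a pair $(f_0,p_0)$ with $p_0$ a regular zero of $f_0$, all maps are injective on one fixed ball. For a weight $0\le\alpha\le1$ supported there, Kac's integral is at most $1$, so the limit and the expectation commute.

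### 1.2. Comparison with earlier proofs

The proof in [10, §§3.6–3.8] first obtains the formula for almost every leaf of a foliation, using the area and coarea formulas and several measurability lemmas. Fatou's lemma and the Radon–Nikodym theorem then give an upper bound. An auxiliary random map reduces the problem to the case where $S_p\cap W$ is a point, and the Lebesgue differentiation theorem gives the lower bound. The argument is then repeated with weights. The later paper [7] quotes this weighted formula from [11].

When $W$ is a point of $\mathbb R^m$, the standard references are [1, 3]. The simplest proof we know for general $\mathcal C^1$ fields is that of Armentano, Azaïs and León [2], which builds on [3]. It excludes zeros on the boundary of a rectangle and tapers both the Jacobian and the number of zeros. It proves the tapered identity at almost every level, extends it to every level through the $\mathcal C^1$ stability of the number of zeros, and finally removes the tapering.

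The proof below has no almost-everywhere formula, no separate upper and lower bounds, no boundary lemma and no truncation of the count. It yields all Borel weights at once. The same argument also gives the equidimensional theorem of [2], as the Appendix explains.

Several ingredients are borrowed. The approximating integral is Kac's. Continuous cutoffs that make a count bounded are used in [3, 2]. Cutoffs supported on maps that embed a small ball appear in [10, §3.8], where they serve only for the lower bound. The measure we study is the Campbell measure of point process theory. Integrating over pairs (map, point) in both orders is the double fibration method, familiar for finite dimensional families of maps [5, 9]. Our contribution is the observation that localizing on the space of pairs proves the whole theorem.

### 1.3. Structure of the paper

Section 2 gives the hypotheses and the statements, and Section 3 gives the proof. The Appendix weakens the hypotheses and is not needed for the main theorem.

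### 1.4. Notations

- Manifolds are smooth, second countable and without boundary, and submanifolds are embedded. The manifolds $M$ and $N$ are Riemannian, with $\dim M=m$. The submanifold $W\subset N$ has codimension $m$ and need not be closed. We write $dS$ for the volume measure of a Riemannian manifold $S$, and we set $0\cdot\infty=0$.
- The space $\mathcal F=\mathcal C^1(M,N)$ has the weak Whitney topology. It is separable and metrizable, and $(f,p)\mapsto(f(p),d_pf)$ is continuous on $\mathcal F\times M$ [4, Chapter 2].
- The law of a random element $X$ is $[X]$. A function is $[X]$-measurable if it is measurable for the completion of $[X]$.
- For a linear map $L\colon E\to E'$ of Euclidean spaces, $JL$ is $\sqrt{\det L^*L}$ if $\dim E\le\dim E'$, and $\sqrt{\det LL^*}$ otherwise. We put $J_pf=J(d_pf)$.
- For $q\in W$, let $\Pi_q\colon T_qN\to T_qW^\perp$ be the orthogonal projection. The *angle* $\sigma_q(E,W)$ of a subspace $E\subset T_qN$ is $J(\Pi_q|_E)$ if $E$ is transverse to $T_qW$, and $0$ otherwise. We write $\sigma_q(S,W)$ when $E=T_qS$, and $\sigma_q(f,W)$ when $f(p)=q$ and $E=d_pf(T_pM)$.
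- If $f(p)=q\in W$, we put
$$
J^W_pf:=J(\Pi_q\circ d_pf)=J_pf\cdot\sigma_q(f,W).
$$
If $f(p)\notin W$, we put $J_p^Wf=0$. Thus $J^W_pf>0$ exactly when $f$ meets $W$ transversally at $p$.

## 2. KROK hypotheses and the main result

The following are the hypotheses of [10, §3.2], regrouped.

**Definition 1.** Let $X$ be a random element of $\mathcal F$. The pair $(X,W)$ is a *KROK couple* if the following hold.

(i) $X\pitchfork W$ almost surely.

(ii) For each $p\in M$ there is a submanifold $S_p\subset N$, transverse to $W$, such that $[X(p)]=\rho_{X(p)}\,dS_p$ for a measurable function $\rho_{X(p)}\ge0$.

(iii) The set $\mathcal S=\{(p,q):q\in S_p\}$ is a closed submanifold of $M\times N$. We write $\mathcal M=\mathcal S\cap(M\times W)$.

(iv) The function $(p,q)\mapsto\rho_{X(p)}(q)$ on $\mathcal S$ is finite and continuous at every point of $\mathcal M$.

(v) There are regular conditional laws $[X|X(p)=q]$, with expectations denoted by $\mathbb E_{p,q}$, such that for every bounded continuous $\beta\colon\mathcal F\times M\to\mathbb R$ the function
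$$
(p,q)\mapsto\mathbb E_{p,q}\{\beta(X,p)\,J_pX\}
$$
is continuous at every point of $\mathcal M$.

**Theorem 2** (Generalized Kac–Rice formula, [10, 11]). *Let $(X,W)$ be a KROK couple. For every Borel set $A\subset M$,*
$$
\mathbb E\,\#\big(X^{-1}(W)\cap A\big)=\int_A\int_{S_p\cap W}\mathbb E_{p,q}\Big\{J_pX\,\frac{\sigma_q(X,W)}{\sigma_q(S_p,W)}\Big\}\,\rho_{X(p)}(q)\,d(S_p\cap W)(q)\,dM(p).
$$
*Both sides may be infinite.*

**Remark** (The angle). For transverse subspaces, our $\sigma$ is the angle of [10]. For the others we use the value $0$. This agrees with the identity $J_pf\,\sigma_q(f,W)=J(\Pi_q\circ d_pf)$ used in [10], although the appendix on angles there assigns a positive value. The choice is forced by the example $X(p)=(p,\xi)\in\mathbb R^2$, with $\xi$ standard normal and $W=\mathbb R\times\{0\}$, where $X^{-1}(W)$ is almost surely empty.

### 2.1. Other counting measures

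A *weight* is a Borel function $\alpha\colon\mathcal F\times M\to[0,+\infty]$. We define
$$
\#^\alpha(f)=\sum_{p\in f^{-1}(W)}\alpha(f,p),\qquad
\rho^\alpha(p)=\int_{S_p\cap W}\mathbb E_{p,q}\big\{\alpha(X,p)J^W_pX\big\}\,\frac{\rho_{X(p)}(q)}{\sigma_q(S_p,W)}\,d(S_p\cap W)(q).
$$

**Theorem 3** (Weighted formula, [10, §3.4]). *Let $(X,W)$ be a KROK couple and let $\alpha$ be a weight. Then $\#^\alpha$ is $[X]$-measurable, $\rho^\alpha$ is Borel, and*
$$
\mathbb E\,\#^\alpha(X)=\int_M\rho^\alpha\,dM. \tag{2.1}
$$

Theorem 2 is the case $\alpha(f,p)=1_A(p)$. The formula for subsets $\Gamma\subset M\times N$ in [10, §3.2] is the case $\alpha(f,p)=1_\Gamma(p,f(p))$. Signed weights are treated through their positive and negative parts.

## 3. Proof of the main theorem

Let $\mathcal F_{\mathcal S}$ be the set of maps $f\in\mathcal F$ whose graph lies in $\mathcal S$. Since $\mathcal S$ is closed, $\mathcal F_{\mathcal S}$ is closed, and membership can be tested on a countable dense subset of $M$. Hence $X\in\mathcal F_{\mathcal S}$ almost surely.

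### 3.1. Preliminaries

We first check that the conditional laws respect the condition $X(p)=q$ wherever they contribute to the formula. This is also what gives a meaning to $\sigma_q(X,W)$ in Theorem 2.

**Lemma 4.** *Let $(p,q)\in\mathcal M$ with $\rho_{X(p)}(q)>0$. Then $[X|X(p)=q]$-almost every $f$ with $J_pf>0$ belongs to $\mathcal F_{\mathcal S}$ and satisfies $f(p)=q$.*

*Proof.* Let $D$ be a closed neighborhood of $q$. Take a continuous $\beta\colon\mathcal F\to[0,1]$ whose zero set is the closed set $\{f\in\mathcal F_{\mathcal S}:f(p)\in D\}$. Then $\mathbb E_{p,q'}\{\beta(X)J_pX\}=0$ for $[X(p)]$-almost every $q'\in D$. By (iv), every neighborhood of $q$ in $S_p$ has positive measure, so it contains such a $q'$. By (v), $\mathbb E_{p,q}\{\beta(X)J_pX\}=0$. Now let $D$ shrink to $q$ along a sequence. ∎

Next we choose coordinates on $\mathcal S$ in which $W$ has the equation $t=0$.

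**Lemma 5.** *Let $f_0\in\mathcal F_{\mathcal S}$ and $q_0=f_0(p_0)\in W$. There are open neighborhoods $V\subset N$ of $q_0$ and $O\subset M\times V$ of $(p_0,q_0)$, a smooth map $\varphi\colon V\to\mathbb R^m$ with $\varphi^{-1}(0)=W\cap V$, and a diffeomorphism*
$$
P\times T\times Y\to\mathcal S\cap O,\qquad(p,t,y)\mapsto(p,q(p,t,y)),\qquad\text{with }\ \varphi(q(p,t,y))=t,
$$
*where $P\subset M$, $T\subset\mathbb R^m$ and $Y\subset\mathbb R^k$ (for some $k$) are relatively compact open sets, such that:*

(a) *$J_p(\varphi\circ f)=J^W_pf$ whenever $f(p)\in W\cap V$;*

(b) *$dS_p=w(p,t,y)\,dt\,dy$, where $w$ is continuous and $w\cdot\rho_{X(p)}(q)$ is bounded on $P\times T\times Y$;*

(c) *$w(p,0,y)\,dy=d(S_p\cap W)/\sigma_q(S_p,W)$.*

*Proof.* Take a submersion $\psi\colon V\to\mathbb R^m$ with zero set $W\cap V$, and put $\varphi=(d\psi\,d\psi^*)^{-1/2}\psi$. At each $q\in W\cap V$, the differential $d_q\varphi$ is $\Pi_q$ followed by an isometry. This gives (a).

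Consider the map $(p,q)\mapsto(p,\varphi(q))$ on $\mathcal S$, and the image of its differential at $(p_0,q_0)$. This image projects onto $T_{p_0}M$, because $\mathcal S$ contains the graph of $f_0$. It contains $\{0\}\times\mathbb R^m$, because $S_{p_0}\pitchfork W$. So the map is a submersion at $(p_0,q_0)$, and its local normal form is the required diffeomorphism. For fixed $p$, the map $q(p,\cdot,\cdot)$ parametrizes the open subset $\{q:(p,q)\in \mathcal S\cap O\}$ of $S_p$. After shrinking the neighborhoods, (b) follows from (iv).

At $t=0$, the vectors $\partial_yq$ form a basis of $T_q(S_p\cap W)$, which is the kernel of $d_q\varphi|_{T_qS_p}$. Let $v_i$ be the component of $\partial_{t_i}q$ orthogonal to this kernel. Then $w=\operatorname{vol}(\partial_yq)\operatorname{vol}(v_1,\dots,v_m)$, where $\operatorname{vol}$ denotes the volume of a parallelepiped. Since $d_q\varphi$ sends $v_1,\dots,v_m$ to the standard basis, we have $\sigma_q(S_p,W)\operatorname{vol}(v_1,\dots,v_m)=1$. This gives (c). ∎

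### 3.2. The local formula

**Proposition 6.** *Let $f_0\in\mathcal F_{\mathcal S}$ and $J^W_{p_0}f_0>0$. There are an open neighborhood $\mathcal U\times B$ of $(f_0,p_0)$ in $\mathcal F\times M$ and a constant $c$ with the following property. For every continuous $\alpha\colon\mathcal F\times M\to[0,1]$ with support in $\mathcal U\times B$, the functions $\#^\alpha$ and $\rho^\alpha$ are Borel and bounded by $c$, and (2.1) holds.*

*Proof.* Take the objects of Lemma 5. By (a), there is a chart of $M$ around $p_0$ in which $d_{p_0}(\varphi\circ f_0)$ is the identity $I$. By continuity, we can choose an open set $\mathcal U\ni f_0$ and an open coordinate ball $B\subset P$ around $p_0$ such that, for $(f,p)\in\mathcal U\times B$,
$$
(p,f(p))\in O,\qquad\|d_p(\varphi\circ f)-I\|<\tfrac12,
$$
and such that $J_p(\varphi\circ f)$ and $1/J_pf$ are bounded on $\mathcal U\times B$. For $f\in\mathcal U$, the mean value inequality gives
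$$
|\varphi(f(p))-\varphi(f(p'))|\ge\tfrac12|p-p'|\qquad(p,p'\in B).
$$
Hence $\varphi\circ f|_B$ is a $\mathcal C^1$ diffeomorphism onto an open subset of $\mathbb R^m$.

Let $\delta_\varepsilon$ be the uniform probability density on the ball $\{|t|<\varepsilon\}\subset\mathbb R^m$. Define
$$
h(f,p)=\alpha(f,p)\,J_p(\varphi\circ f),\qquad K_\varepsilon(f,p)=h(f,p)\,\delta_\varepsilon\big(\varphi(f(p))\big),
$$
both extended by zero outside $\mathcal U\times B$. By Tonelli's theorem,
$$
\mathbb E\int_BK_\varepsilon(X,p)\,dM(p)=\int_B\mathbb E\{K_\varepsilon(X,p)\}\,dM(p). \tag{3.1}
$$
We show that the two inner integrals converge boundedly to $\#^\alpha$ and $\rho^\alpha$ as $\varepsilon\to0$.

*The left side.* For $f\in\mathcal U$, put $a_f=\alpha(f,\cdot)\circ(\varphi\circ f|_B)^{-1}$ and extend it by zero to $\mathbb R^m$. It is continuous, because $\alpha(f,\cdot)$ has compact support in $B$. The change of variables $t=\varphi(f(p))$ gives
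$$
\int_BK_\varepsilon(f,p)\,dM(p)=\int_{\mathbb R^m}a_f(t)\,\delta_\varepsilon(t)\,dt\ \longrightarrow\ a_f(0)=\#^\alpha(f),
$$
and all these numbers lie in $[0,1]$. For $f\notin\mathcal U$, both the integral of $K_\varepsilon$ and $\#^\alpha(f)$ vanish.

*The right side.* Fix $p\in B$. The variable $K_\varepsilon(X,p)$ vanishes unless $(p,X(p))\in O$. Conditioning on $X(p)$ and writing $q=q(p,t,y)$, we get
$$
\mathbb E\{K_\varepsilon(X,p)\}=\int_Y\int_TG_p(t,y)\,\delta_\varepsilon(t)\,dt\,dy,\qquad
G_p(t,y)=\mathbb E_{p,q}\{h(X,p)\}\,\rho_{X(p)}(q)\,w(p,t,y).
$$
Since $h$ is bounded, (b) shows that $G_p$ is bounded uniformly in $p$. By the choice of $\mathcal U\times B$, we have $h(f,p)=\beta(f,p)J_pf$ with $\beta$ bounded and continuous on $\mathcal F\times M$. So $G_p$ is continuous at each point $(0,y)$, by (iv) and (v). Therefore $\mathbb E\{K_\varepsilon(X,p)\}$ converges boundedly to $\int_YG_p(0,y)\,dy$.

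To identify this limit, let $q\in S_p\cap W$ with $\rho_{X(p)}(q)>0$, and compare $h(f,p)$ with $\alpha(f,p)J^W_pf$. If $J_pf=0$, both vanish. If $f(p)=q$, they are equal by (a), and they vanish unless $(p,q)\in O$. By Lemma 4, these two cases cover $[X|X(p)=q]$-almost every $f$. Together with (c), this gives
$$
\int_YG_p(0,y)\,dy=\rho^\alpha(p).
$$
For $p\notin B$, we have $\rho^\alpha(p)=0$.

Thus $\#^\alpha$ and $\rho^\alpha$ are pointwise limits of Borel functions, with bounds independent of $\alpha$. Since $B$ has finite volume, bounded convergence in (3.1) gives (2.1). ∎

### 3.3. Proof of Theorems 2 and 3

Call a weight *good* if the conclusions of Theorem 3 hold for it, and call a Borel subset of $\mathcal F\times M$ *good* if its indicator is. Nonnegative linear combinations of good weights are good. By monotone convergence, so are increasing limits.

Let $\mathcal U\times B$ be as in Proposition 6, and let $E\subset\mathcal U\times B$ be open. For a metric on $\mathcal F\times M$, the continuous functions
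$$
\min\big\{1,\ (j\operatorname{dist}(\cdot,E^c)-1)^+\big\}
$$
have support in $E$ and increase to $1_E$ as $j\to\infty$. Hence $E$ is good, and $\#^{1_E}$ and $\rho^{1_E}$ are bounded by $c$. Taking $E=\mathcal U\times B$, we see that all terms of (2.1) are finite for good subsets of $\mathcal U\times B$. These subsets are therefore closed under proper differences, as well as increasing unions. By Dynkin's $\pi$–$\lambda$ theorem, every Borel subset of $\mathcal U\times B$ is good.

Let $\mathcal O$ be the union of the neighborhoods given by Proposition 6. By second countability, countably many of them cover $\mathcal O$, so every Borel subset of $\mathcal O$ is good. The set $\mathcal O$ contains all pairs $(f,p)$ with $f\in\mathcal F_{\mathcal S}$ and $J^W_pf>0$. Consequently, if a weight $\alpha$ vanishes on $\mathcal O$, then $\#^\alpha(X)=0$ almost surely by (i), and $\rho^\alpha=0$ by Lemma 4.

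It follows that all Borel subsets of $\mathcal F\times M$ are good. Every weight is an increasing limit of simple functions, so every weight is good. This proves Theorem 3, and Theorem 2 with it. ∎

## Appendix. Weakening the hypotheses

Hypothesis (i) was used only at the end of §3.3, and it can be dropped. The following argument adapts the local time proof of [2, Proposition 2.1] to the coordinates of Lemma 5.

**Proposition 7.** *Conditions (ii), (iii) and (iv) imply (i).*

*Proof.* Countably many of the sets $O$ of Lemma 5 cover all points $(p,f(p))$ with $f\in\mathcal F_{\mathcal S}$ and $f(p)\in W$. Fix one of them and put
$$
\ell_\varepsilon(f)=\varepsilon^{-m}\operatorname{vol}_M\big\{p:(p,f(p))\in O,\ |\varphi(f(p))|<\varepsilon\big\},\qquad\varepsilon=1,\tfrac12,\tfrac13,\dots
$$
By Tonelli's theorem and (b), $\mathbb E\,\ell_\varepsilon(X)$ is bounded. By Fatou's lemma, $\liminf\ell_\varepsilon(X)<\infty$ almost surely.

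Suppose now that $f$ meets $W$ non-transversally at a point $p_1$ with $(p_1,f(p_1))\in O$. By (a), $L=d_{p_1}(\varphi\circ f)$ is singular. Work in a chart centered at $p_1$, on which $dM$ is at least $\kappa>0$ times Lebesgue measure. If $|Lv|<1$, then the point $\varepsilon v$ belongs to the set defining $\ell_\varepsilon(f)$ for all small $\varepsilon$. Fatou's lemma gives
$$
\liminf\ell_\varepsilon(f)\ge\kappa\operatorname{Leb}\{v\in\mathbb R^m:|Lv|<1\}=\infty .
$$
Hence, almost surely, $X$ has no such point. ∎

**Remark** (The Euclidean case). The proofs use (iv) only through boundedness of the density near each point of $\mathcal M$, and through continuity in $q$ for fixed $p$. They use (v) only for fixed $p$ and for functions $\beta$ such that $f\mapsto\beta(f,p)J_pf$ is bounded (in Lemma 4, divide $\beta$ by $1+J_pf$).

Now let $M\subset\mathbb R^m$ be open, $N=S_p=\mathbb R^m$ and $W=\{u\}$. Assume that $\rho_{X(p)}(q)$ is locally bounded in $(p,q)$ and continuous in $q$, and that $[X|X(p)=q]$ is weakly continuous in $q$. Then Section 3 and Proposition 7 apply. This recovers [2, Theorem 2.1] in equal dimensions, with arbitrary Borel weights.
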